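\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GM}{\mathbb{GM}}
\newcommand{\HM}{\mathbb{HM}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\title{Heterogeneous Preferences and Growth\\ with Many Risky Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heller and Nehama showed that a heterogeneous population of utility maximizers grows at the optimal rate whenever it chooses between one safe and one risky alternative. They left open the case of several risky alternatives. We show that exact optimality then fails, and we determine how much of it survives. With independent risks, an extension of their population remains optimal on their choice problems and attains at least 56\% of the optimal growth rate with any number of alternatives. With $m$ arbitrarily correlated alternatives, the best share that can be guaranteed is of order $m^{-1/3}$. It is of order $m^{-2/3}$ if agents never choose dominated alternatives, and is asymptotic to $(2/m)^{2/3}$ if their preferences are also homothetic. For the last class, the best guarantee with $n$ equally likely states is exactly $2/(n+1)$.
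\end{abstract}

\section{Introduction}

A population exposed to aggregate risk grows at the geometric mean of its average number of offspring \citep{LC}. It therefore gains from spreading its members over several alternatives, and the best spread is the log-optimal portfolio of \citet{Kelly}; see \citet{Robson}. An individual, however, takes a single alternative and does not see what the others take. This raises the question of whether the best spread can result from each individual simply picking what she likes most.

\citet{HN} give a positive answer for choices between a safe alternative and a risky one. They construct a distribution of risk attitudes, ranging from harmonic utility to risk neutrality, that sends exactly the optimal share of agents to the risky alternative in every such problem. They pose the extension to several risky alternatives as an open question, and this paper addresses it.\footnote{We know of no earlier growth guarantee for fixed preferences over general menus. \citet{McNamara} implements the optimal mixture through relative fitness, which depends on the behavior of others. \citet{RSS} identify optimal mixtures with the unconditional choice probabilities of a rationally inattentive agent, and \citet{Whitmeyer} studies their comparative statics with one safe and one risky alternative. The equivalence between inattention and random utility in \citet{FMPS} concerns a fixed choice set, whereas our difficulty is consistency across choice sets.}

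The new obstacle is that the value of an alternative as a hedge depends on what else is available. For example, a crop that does well in wet years becomes more useful once another crop covers the dry years. An agent with a fixed ranking cannot react in this way: a new alternative may attract her, but it cannot move her from one old alternative to another.

\paragraph{Highlights of the Model}
In each generation the agents face a finite menu. Each alternative specifies a number of offspring in each state of the world. Nature fixes a distribution of preferences, and every agent takes her favorite alternative. The \emph{efficiency} of the distribution on a menu is its growth rate divided by the optimal one, and its \emph{guarantee} is its lowest efficiency over menus.

\paragraph{Main Results}
Theorem~\ref{thm:ind} treats independent sources of risk. Each agent draws a separate Heller--Nehama risk attitude for each source. This population is exactly optimal in the original setting, and its efficiency is at least $e^{-\gamma}>0.56$ for any number of sources, where $\gamma$ is Euler's constant. No population is exactly optimal even with two sources.

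Theorems~\ref{thm:all}--\ref{thm:states} allow any correlation. The best guarantees are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Admissible preferences & $m$ alternatives & $n$ equally likely states\\
\hline
All & $\Theta(m^{-1/3})$ & $\Theta(1/n)$\\
Monotone & $\Theta(m^{-2/3})$ & $\Theta(1/n)$\\
Monotone and homothetic & $(1+o(1))(2/m)^{2/3}$ & exactly $2/(n+1)$\\
\hline
\end{tabular}
\end{center}
Each lower bound is attained by agents who have logarithmic utility and attend to at most two states. In the entry $\Theta(m^{-1/3})$ they also have logit taste shocks. The upper bounds assume neither expected utility nor continuity.

\paragraph{Structure}
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:ind} and~\ref{sec:cor} treat independent and correlated risks. Section~\ref{sec:disc} discusses the results and what they leave open. The appendices contain two computations concerning the exact constants.

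\section{Model}\label{sec:model}

A continuum of agents reproduces asexually in discrete generations. An \emph{environment} is a set $\Omega$ of $n<\infty$ states with a strictly positive probability vector $p$. One state, common to all agents, is drawn independently in each generation. An \emph{alternative} is a function $y\colon\Omega\to(0,\infty)$, the number of offspring of an agent who chooses it. It is \emph{safe} if it is constant and \emph{risky} otherwise. A \emph{menu} is a nonempty finite set of alternatives. We write $\GM[y]=e^{\E\ln y}$ and $\HM[y]=1/\E[1/y]$. Entropy and mutual information are denoted by $H$ and $I$, and $\eta(t)=-t\ln t-(1-t)\ln(1-t)$.

\paragraph{Growth rate}
If the shares choosing the alternatives in a menu $A$ are $\alpha\in\Delta(A)$, the average number of offspring is $z_\alpha=\sum_{y\in A}\alpha_y y$, and the growth rate is $\GM[z_\alpha]$. The \emph{efficiency} of $\alpha$ is $\GM[z_\alpha]/\GM[z_{\alpha^\star}]$, where $\alpha^\star$ maximizes the growth rate. The first-order condition gives
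\begin{equation}\label{eq:foc}
\E[y/z_{\alpha^\star}]=1\quad\text{whenever }\alpha^\star_y>0.
\end{equation}
Efficiency is concave in $\alpha$. It does not change when all alternatives are multiplied by the same positive function of the state.

\paragraph{Preferences}
A \emph{preference} is a strict linear order $\succ$ on alternatives. When we specify one by a utility function, ties are broken lexicographically according to a fixed order of the states. A preference is \emph{monotone} if $y\ge y'$ and $y\ne y'$ imply $y\succ y'$.\footnote{\citet{HN} use this word for a different property, one of distributions of preferences.} It is \emph{homothetic} if $y\succ y'$ implies $\lambda y\succ\lambda y'$ for every number $\lambda>0$. Let $\cU$ be the class of all preferences, $\cM$ the monotone ones, and $\cH$ those that are both monotone and homothetic. The last class contains constant relative risk aversion with arbitrary beliefs.

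A \emph{population} is a probability distribution $\Phi$ over preferences, with events generated by pairwise comparisons. It induces choice shares in each menu $A$, whose efficiency is denoted by $\eff(\Phi,A)$. For a class $\cC\in\{\cU,\cM,\cH\}$ and $m\le\infty$, the best guarantees are
\[
R_\cC(p,m)=\sup_{\Phi\text{ on }\cC}\ \inf_{|A|\le m}\eff(\Phi,A),
\qquad
R_\cC(m)=\inf_{(\Omega,p)}R_\cC(p,m).
\]

\paragraph{Dynamic interpretation}
Suppose that each generation's menu is drawn from a finitely supported distribution $\mu$, independently of everything else. The long-run growth rate of $\Phi$ relative to the optimum is then $\exp\E_\mu\ln\eff(\Phi,A)$. A guarantee therefore holds for every $\mu$.

Conversely, adapting $\Phi$ to $\mu$ does not improve the worst case. The populations on $\cC$ form a compact convex set under convergence of the rankings of finite sets, and $\ln\eff(\cdot,A)$ is continuous and concave. If $r>R_\cC(p,m)$, finitely many of the open sets $\{\Phi:\eff(\Phi,A)<r\}$ with $|A|\le m$ cover all populations. The minimax theorem then gives one distribution $\mu$ on these menus under which every population attains less than $r$ times the optimal growth rate.

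\paragraph{Exponential shocks}
We use the standard facts behind the logit model. Let $E_i$ be independent standard exponential variables, and let $w_i\ge0$ be constants, not all zero. Then $w_i/E_i$ is the largest of these ratios with probability $w_i/\sum_jw_j$, and
\begin{equation}\label{eq:race}
\E\ln\max_i\frac{w_i}{E_i}=\ln\sum_iw_i+\gamma .
\end{equation}

\section{Results for Independent Risks}\label{sec:ind}

In this section the environment is a product of independent coordinates, called \emph{sources}. A menu is \emph{independent} if each of its risky alternatives depends on a single source and no two depend on the same source.

For $a\in(0,1)$, let $\CE_a(y)$ be the unique $x>0$ with
\[
\HM\bigl[a+(1-a)y/x\bigr]=1.
\]
\citet[Theorem 2 and Corollary 1]{HN} prove the following. If $a$ is uniform, $y$ is risky and $x$ is safe, then $\Pr[\CE_a(y)>x]$ is the optimal share of $y$ in the menu $\{y,x\}$.

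Applying a single function $\CE_a$ to all sources does not extend this result, even approximately.

\begin{fact}\label{fact:fosd}
For every $\varepsilon>0$ there is an independent menu of two alternatives on which every population that respects first-order stochastic dominance has efficiency below $\varepsilon$.
\end{fact}

Indeed, let $y_1,y_2$ be independent and uniform on $\{1,N\}$. From $\{y_1,2y_2\}$ everyone takes $2y_2$, so the growth rate is $2\sqrt N$. An equal split yields at least $(N/2)^{3/4}$.

We therefore let risk attitudes depend on the source. In the population $\Phi^{\mathrm{ind}}$, each agent has independent uniform types $a_i$, one for each source $i$. She assigns utility $\CE_{a_i}(y)$ to an alternative $y$ from source $i$, and utility $x$ to a safe alternative $x$. Her ranking of other alternatives plays no role.

\begin{thm}\label{thm:ind}\leavevmode
\begin{enumerate}
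\item On every independent menu, $\Phi^{\mathrm{ind}}$ has efficiency at least $e^{-\gamma}$. Its efficiency is $1$ if the menu has at most one risky alternative.
\item With two fair coins as sources, no population has efficiency $1$ on all independent menus.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Part 1.} The second sentence is the result just quoted. For the first, let the menu be $\{y_1,\dots,y_m\}$. Let $U_i$ be a random agent's utility from $y_i$, let $M=\max_iU_i$, and let $\beta$ be the choice shares. We show that
\begin{equation}\label{eq:sandwich}
\E\ln M\le\E\ln z_\beta
\qquad\text{and}\qquad
\E\ln z_{\alpha^\star}\le\E\ln M+\gamma .
\end{equation}

\emph{A coupling of types and payoffs.} For $c>0$ put
\[
t_i(c)=\E\frac{y_i}{y_i+c},\qquad
x_i(c)=\frac{c\,t_i(c)}{1-t_i(c)}=\HM[y_i+c]-c .
\]
The function $t_i$ decreases continuously and strictly from $1$ to $0$. Substitution shows that $x_i(c)=\CE_{1-t_i(c)}(y_i)$. Moreover, $x_i$ is nondecreasing, because
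\[
x_i'(c)=\E[(y_i+c)^{-2}]\big/\bigl(\E[(y_i+c)^{-1}]\bigr)^2-1\ge0 .
\]
Take standard exponential variables $E_i,E_i'$, independent of each other and of the payoffs. Set $\xi_i=E_i'/E_i$ and $\tau_i=t_i(\xi_iy_i)$. The variable $u_i=1/(1+\xi_i)$ is uniform, so $\Pr[\xi_iy_i>c]=t_i(c)$. Hence the $\tau_i$ are independent and uniform, and we may realize the utilities as
\begin{equation}\label{eq:U}
U_i=x_i(\xi_iy_i)=\xi_iy_i\,\frac{\tau_i}{1-\tau_i}.
\end{equation}
This coupling changes neither $\beta$ nor the law of $M$. Let $J$ be the index chosen.

\emph{The first inequality.} Condition on $W_i=(y_j,\xi_j)_{j\ne i}$. Up to a null set, the event $J=i$ is then $\{\xi_iy_i>c\}$ for some $c\in[0,\infty]$, and $J$ is constant off this event. The event can be written both as $\{\tau_i<t_i(c)\}$ and as $\{u_i<y_i/(y_i+c)\}$. By \eqref{eq:U},
\[
\ln\frac{y_i}{U_i}=\ln\frac{1-\tau_i}{\tau_i}-\ln\frac{1-u_i}{u_i}.
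\]
Since $\int_0^t\ln\frac{1-s}{s}\,ds=\eta(t)$, we obtain
\[
\E\Bigl[\one_{\{J=i\}}\ln\frac{y_i}{U_i}\Bigm|W_i\Bigr]
=\eta(t_i(c))-\E\Bigl[\eta\Bigl(\frac{y_i}{y_i+c}\Bigr)\Bigm|W_i\Bigr].
\]
The expectation of the right-hand side is $I(J;y_i\mid W_i)$. By independence,
\[
I(J;y_i\mid W_i)=I(J,W_i;y_i)\ge I(J;y_i\mid y_1,\dots,y_{i-1}).
\]
Summing over $i$ and writing $\mathbf y=(y_1,\dots,y_m)$ gives
\[
\E\ln y_J-\E\ln M\ge I(J;\mathbf y).
\]
On the other hand, $\beta_Jy_J/(z_\beta\Pr[J\mid\mathbf y])$ has mean at most $1$. Jensen's inequality yields $\E\ln z_\beta\ge\E\ln y_J-I(J;\mathbf y)$.\footnote{This variational inequality underlies the link between growth and inattention in \citet{RSS}.} Together these prove the first inequality in \eqref{eq:sandwich}.

\emph{The second inequality.} Let $b$ maximize $\alpha_i^\star y_i/E_i$. The variables $F_i=-\ln(1-\tau_i)$ are independent standard exponentials, and $F_i\le\tau_i/(1-\tau_i)$. By \eqref{eq:U},
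\[
\max_i\frac{\alpha^\star_iy_i}{E_i}
=\frac{U_b}{E_b'}\cdot\frac{\alpha^\star_b(1-\tau_b)}{\tau_b}
\le\frac{M}{E_b'}\cdot\max_i\frac{\alpha_i^\star}{F_i}.
\]
The index $b$ is independent of $(E_i')_i$, so $E_b'$ is standard exponential. Taking expected logarithms and using \eqref{eq:race} gives $\E\ln z_{\alpha^\star}+\gamma\le\E\ln M+2\gamma$.

\emph{Part 2.} Let $y_1$ be uniform on $\{N^{-2},N\}$ and let $y_2$ be independent and uniform on $\{1,4\}$. Consider the menus $\{y_1,y_2\}$ and $\{y_1,y_2,2\}$. In each, write $z_\alpha=\alpha_1y_1+B$. As $N\to\infty$, the concave function $\E\ln z_\alpha-\frac12\ln N$ converges on the interior of the simplex to $\frac12\ln\alpha_1+\frac12\E\ln B$. The limit has the unique maximizer $(\frac12,\frac12)$ in the first menu and $(\frac12,\frac14,\frac14)$ in the second. By concavity the optimal shares converge to these points, so $\E B$ tends to $5/4$ and to $9/8$, respectively. By \eqref{eq:foc},
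\[
\alpha_1^\star=\E\frac{\alpha_1^\star y_1}{\alpha_1^\star y_1+B}
=\frac12-\frac{\E B+o(1)}{N}.
\]
For large $N$ the optimal share of $y_1$ is thus strictly higher in the larger menu. No population behaves in this way, since an agent who takes $y_1$ from the larger menu also takes it from the smaller one.\footnote{This is the regularity condition of \citet{BM}. \citet{MM} show that rationally inattentive choice can violate it when payoffs are correlated.}
\end{proof}

\section{Results for Correlated Risks}\label{sec:cor}

We now allow all menus. A \emph{$k$-sample agent} draws states $\omega_1,\dots,\omega_k$ independently from $p$, once and for all, and has utility $\prod_jy(\omega_j)$. Thus she maximizes expected log offspring under the empirical distribution of her sample. The sample carries no information about the state that will occur.\footnote{The case $k=1$ is probability matching in the sense of \citet{Thompson}. Sampling is combined with logit choice in the study of population games by \citet{Osawa}.}

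\subsection{Two Tools}\label{sec:tools}

\paragraph{A tilted sample}
The first tool gives lower bounds. Fix a menu $A$ and divide all its alternatives by $z_{\alpha^\star}$. This affects neither efficiency nor choices based on products of payoffs. So we may assume that $z_{\alpha^\star}\equiv1$, and then the log efficiency of shares $\beta$ is $\E\ln z_\beta$.

Define a law $Q$ as follows. Draw $b\in A$ from $\alpha^\star$, and then draw $\omega_1,\omega_2,\omega_3$ independently with probabilities $p_\omega b(\omega)$. These sum to one by \eqref{eq:foc}. Each $\omega_j$ has marginal law $p$, and the density of $(\omega_1,\dots,\omega_k)$ with respect to $p^{\otimes k}$ is
\[
\Gamma_k=\sum_y\alpha_y^\star\,y(\omega_1)\cdots y(\omega_k).
\]
Since $\sum_y\alpha_y^\star y(\omega_1)=1$, we have
\begin{equation}\label{eq:tilt}
\E_Q\frac{\Gamma_k}{b(\omega_2)\cdots b(\omega_k)}=1,
\qquad\text{and hence}\qquad
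\E_Q\ln\Gamma_k\le(k-1)K,
\end{equation}
where $K=\E_Q\ln b(\omega_1)$.

\paragraph{Stationary orders}
The second tool gives upper bounds. It is the classical device of averaging over an amenable group, as in the Hunt--Stein theorem. Fix $\rho>1$ and identify $g\in\mathbb Z^\Omega$ with the alternative $\rho^g$. A random order on $\mathbb Z^\Omega$ is \emph{stationary} if its law is invariant under translations.

\begin{lem}\label{lem:stat}
If $r<R_\cC(p,m)$, some stationary order has efficiency at least $r$ on every menu in $\mathbb Z^\Omega$ of size at most $m$. It can be taken to be monotone if $\cC\subseteq\cM$ or $m=\infty$. If $\cC=\cH$, it can also be taken to satisfy $g\succ g'\Leftrightarrow g+\one\succ g'+\one$.
\end{lem}

\begin{proof}
Draw $\succ$ from a population with guarantee at least $r$. Independently draw $f$ uniformly from $\{N,\dots,2N\}^\Omega$, and rank $g$ above $g'$ when $g+f\succ g'+f$. For each $f$, the resulting shares in a menu $A$ are the original shares in $A+f$, so their efficiency is at least $r$. By concavity this persists after averaging over $f$.

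The orders on $\mathbb Z^\Omega$ form a compact metric space, so these laws have a weak limit point as $N\to\infty$. The limit keeps the efficiency bound. It is stationary, because a fixed translation changes the law of $f$ by $O(1/N)$ in total variation. Monotonicity and invariance under adding $\one$ are closed conditions and are inherited.

For $\cC=\cU$ and $m=\infty$, first modify each order. Let $\tilde g$ be the best lattice point $h$ with $0\le h\le\max(g,0)$. Rank points $g$ according to $\tilde g$, breaking ties lexicographically. The new order is monotone. For a menu $A$ in the nonnegative orthant, let $A'$ consist of all nonnegative lattice points lying weakly below a point of $A$. The two menus have the same optimal growth rate. If the new order takes $g$ from $A$, the old one takes $\tilde g\le g$ from $A'$. So the new orders have efficiency at least $r$ on $A$. This suffices for the averaging, since any translated menu lies in the orthant once $N$ is large.
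\end{proof}

\subsection{Unrestricted Preferences}

In the population $\Phi^{\mathrm{logit}}$, one third of the agents sample $k$ states, for each $k\in\{0,1,2\}$. An agent's utility is $\prod_{j\le k}y(\omega_j)/E_y$, where her taste shocks $E_y$ are independent standard exponentials.

\begin{thm}\label{thm:all}
In every environment, $\eff(\Phi^{\mathrm{logit}},A)\ge|A|^{-1/3}$ for every menu $A$. The exponent is optimal:
\[
m^{-1/3}\le R_\cU(m)\le 2/\lfloor m^{1/3}\rfloor .
\]
\end{thm}

\begin{proof}
\emph{Lower bound.} Normalize as in Section~\ref{sec:tools}. Let $\Lambda_k=\sum_{y\in A}\prod_{j\le k}y(\omega_j)$, so that $\Lambda_0=|A|$. An agent with sample $\omega_1,\dots,\omega_k$ takes $y$ with probability $\prod_{j\le k}y(\omega_j)/\Lambda_k$. The average offspring of the agents with $k$ samples is therefore
\[
z_k(\omega_{k+1})=\sum_{\omega_1,\dots,\omega_k}p_{\omega_1}\cdots p_{\omega_k}\frac{\Lambda_{k+1}}{\Lambda_k}.
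\]
It follows that $\Lambda_{k+1}/(\Lambda_k\Gamma_{k+1}z_k(\omega_{k+1}))$ has $Q$-mean $1$. By Jensen's inequality and \eqref{eq:tilt},
\[
\E\ln z_k\ge\E_Q\ln\Lambda_{k+1}-\E_Q\ln\Lambda_k-kK .
\]
Sum over $k=0,1,2$ and use $\Lambda_3\ge b(\omega_1)b(\omega_2)b(\omega_3)$. This gives
\[
\E\ln(z_0z_1z_2)\ge3K-\ln|A|-3K=-\ln|A| .
\]
The claim follows from $(z_0+z_1+z_2)/3\ge(z_0z_1z_2)^{1/3}$.

\emph{Upper bound.} We may assume that $q=\lfloor m^{1/3}\rfloor\ge2$. Let $\Omega=\{1,\dots,q\}^q$ with uniform $p$. Let $\mathcal S_d$ be the partition of $\Omega$ by the $d$th coordinate, and let $\mathcal S=\bigcup_d\mathcal S_d$. For a large integer $c$, put $h_S=-c\one_{S^c}$ and
\[
A_d=\{h_S+h_{S'}:S\in\mathcal S_d,\ S'\in\mathcal S\},\qquad |A_d|\le q^3\le m.
\]
Take $r<R_\cU(p,m)$ and the order from Lemma~\ref{lem:stat}. Let $\theta_S$ be the share of $h_S$ in the menu $\{h_{S'}:S'\in\mathcal S\}$. These shares sum to one, so $\sum_{S\in\mathcal S_d}\theta_S\le1/q$ for some $d$. For $S\in\mathcal S_d$, the translate of that menu by $h_S$ is contained in $A_d$. By stationarity, the share of $2h_S$ in $A_d$ is at most $\theta_S$.

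The alternatives $2h_S$ have expected offspring at most $q^{-1}+\rho^{-c}$, and all others have at most $q^{-2}+\rho^{-c}$. The growth rate on $A_d$ is thus at most $2q^{-2}+\rho^{-c}$. An equal split among the $2h_S$ yields at least $1/q$ in every state. Letting $c\to\infty$ gives $r\le2/q$.
\end{proof}

\subsection{Monotone Preferences}

Logit agents sometimes choose dominated alternatives. Agents who never do so are easier to lead astray. The menus in the next lemma contain bets on the blocks of a partition, which together form a good hedge. They also contain decoys, which bet on smaller events and pay slightly more when they lose.

Let $\cL$ be a family of subsets of $\Omega$ that contains $\emptyset$ and is closed under intersection. Let $\pi$ be a random partition of $\Omega$ with blocks in $\cL$. A set \emph{fits} $\pi$ if it lies within a block. For a nonempty set $T$ that fits, let $\pi(T)$ be its block, and use one of two scores:
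\begin{align}
\varphi(T,\pi)&=|T|/|\pi(T)| &&\text{(allowed if $p$ is uniform)},\label{eq:score1}\\
\varphi(T,\pi)&=2e^{-H(p)}|T| &&\text{(allowed if $\pi$ always has at most two blocks)}.\label{eq:score2}
\end{align}
All other sets have score zero.

\begin{lem}\label{lem:decoy}
Suppose that at most $m$ members of $\cL$ fit any realization of $\pi$. Then
\[
R_\cH(p,m)\le\max_{T\in\cL}\E\,\varphi(T,\pi),
\qquad
R_\cM(p,m)\le\max_{\mathcal V}\E\max_{T\in\mathcal V}\varphi(T,\pi),
\]
where $\mathcal V$ ranges over chains in $\cL$. The second bound also holds for $R_\cU(p,\infty)$.
\end{lem}

\begin{proof}
Take $r$ below the guarantee in question and the monotone stationary order from Lemma~\ref{lem:stat}. Fix a large integer $k>n$. For integers $c_0\ge k$ and $c_s\ge kc_{s-1}$ $(1\le s\le n)$, put
\[
g_T=-|T|\one-c_{|T|}\one_{T^c}.
\]
Call $T\in\cL$ \emph{viable} if $g_T\succ g_{T'}$ for every $T'\in\cL$ with $T'\subsetneq T$. Below, the translate of an event by $f$ is obtained by adding $f$ to every point in its description. By stationarity it has the same probability.

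\emph{Step 1: two incomparable sets $T_1,T_2$ are both viable with probability at most $1/k$.}
Let $T_0=T_1\cap T_2$, $c=c_{|T_0|}$, and $d=\one_{T_1\setminus T_2}-\one_{T_2\setminus T_1}$. Both $c_{|T_1|}$ and $c_{|T_2|}$ are at least $kc$. For $c\le t\le(k-1)c$, comparing coordinates gives
\[
g_{T_1}\le g_{T_0}+td,\qquad g_{T_2}+td\le g_{T_0}.
\]
If the event and its translate by $td$ both occurred, we would have the cycle
\[
g_{T_0}+td\succeq g_{T_1}\succ g_{T_0}\succeq g_{T_2}+td\succ g_{T_0}+td .
\]
So the translates by $0,cd,\dots,(k-1)cd$ are disjoint, which proves the claim.

\emph{Step 2: in the homothetic case, the $c_s$ can be chosen so that any two sets $\emptyset\ne T\subsetneq T'$ are both viable with probability at most $1/k$.}
Let $s=|T|$ and $h(t)=-s\one-t\one_{T^c}$, so that $g_T=h(c_s)$. The events $G_T(t)=\{h(t)\succ g_\emptyset\}$ decrease, as the integer $t\ge0$ grows, to an event $G_T$. Having fixed $c_0$, choose $c_1,c_2,\dots$ in turn so large that $\Pr[G_T(c_s)\setminus G_T]\le1/k$ for all $T$ of size $s$.

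Write $c=c_s$. Since $g_{T'}\le h(0)-\one$, viability of both sets implies $G_T(c)$ and $h(0)-\one\succ h(c)$. It is therefore enough to show that the event $G=G_T\cap\{h(0)-\one\succ h(c)\}$ is null. Its translate by $-t\one_{T^c}$ says that
\[
h(t)-\one\succ h(t+c),\qquad h(t')\succ h(t)-(c_0-s)\one\quad\text{for all }t'\ge t .
\]
Suppose this holds at multiples $t_1<\dots<t_j$ of $c$. By monotonicity, $h(t_i+c)\succeq h(t_{i+1})$. Homotheticity lets us chain the comparisons to get
\[
h(t_1)-j\one\succ h(t_j+c)\succ h(t_1)-(c_0-s)\one ,
\]
so $j<c_0$. Thus fewer than $c_0$ of infinitely many equally likely events can occur together. Hence $\Pr[G]=0$.

\emph{Step 3: the menus.}
Let $A_\pi=\{g_T:T\in\cL\text{ fits }\pi\}$. Let $g_{\hat T}$ be a random agent's choice from it, and let $z$ be the average offspring. The set $\hat T$ is viable, since all its subsets fit $\pi$. We have
\[
\rho^{-n}\one_T\le\rho^{g_T}\le\one_T+\rho^{-k}.
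\]
Let $w(\omega)$ be the probability of the block containing $\omega$. Giving each block a share equal to its probability shows that the optimal growth rate is at least $\rho^{-n}\GM[w]$. Hence $r\le\rho^n\GM[z/w]$.

If $p$ is uniform, then
\[
\GM[z/w]\le\E[z/w]=\sum_\omega z(\omega)/|\pi(\{\omega\})| .
\]
If $\pi$ has at most two blocks, then $\GM[w]\ge1/2$, and so
\[
\GM[z/w]\le2e^{-H(p)}\GM[z/p]\le2e^{-H(p)}\sum_\omega z(\omega).
\]
In either case $r\le\rho^n\bigl(\E\,\varphi(\hat T,\pi)+2n\rho^{-k}\bigr)$, with the expectation taken over the order.

Now average over $\pi$, drawn independently of the order. The viable sets do not depend on $\pi$. Outside an event of probability at most $4^n/k$ they form a chain, and in the homothetic case at most one of them is nonempty. Scores are at most $2n$. Letting $k\to\infty$ and then $\rho\to1$ proves the lemma.
\end{proof}

Let $\Phi^{1,2}$ be the population in which one third are $1$-sample agents and two thirds are $2$-sample agents. All their preferences are in $\cH$.

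\begin{thm}\label{thm:mono}\leavevmode
\begin{enumerate}
\item On every menu of at most $m$ alternatives, $\Phi^{1,2}$ has efficiency at least $m^{-2/3}$. Its efficiency is also at least $(1-o(1))(2/m)^{2/3}$ as $m\to\infty$, uniformly over environments and menus.
\item If $q$ is prime and $m\ge2q^3+q^2+q+1$, then $R_\cH(m)\le q^{-2}$ and $R_\cM(m)\le3q^{-2}$.
\end{enumerate}
Consequently, $R_\cH(m)=(1+o(1))(2/m)^{2/3}$ and $R_\cM(m)=\Theta(m^{-2/3})$.
\end{thm}

\begin{proof}
\emph{Part 1.} Normalize as in Section~\ref{sec:tools}. Let $u(\omega)$ and $v=v(\omega_1,\omega_2)$ be the choices of the agents with the indicated samples, and let $\beta^1,\beta^2$ be the choice shares within the two groups. Under $Q$, the law of $u(\omega_j)$ is $\beta^1$. Let $\nu$ be the law of $v$ under $Q$. Write $\Gamma=\Gamma_2$ and $D_j=\Gamma/b(\omega_j)$, so that $\E_QD_j=1$ for $j=1,2$.

Let $\beta$ be a vector of nonnegative weights and let $z=\sum_y\beta_yy$. If $\beta\ge\beta^1$, then
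\begin{equation}\label{eq:one}
\frac{\Gamma}{z(\omega_j)}\le\frac{D_j}{\beta^1_{u(\omega_j)}},
\end{equation}
because $u(\omega_j)$ pays at least $b(\omega_j)$ in state $\omega_j$.

If $\beta\ge\beta^2$, put $s_y=\beta_yy/z$ and $\bar s_y=\E s_y$, so that $\sum_y\bar s_y=1$. Define
\[
X=\frac{\bar s_v}{\beta_v\Gamma},\qquad
Y=\frac{\nu_v\,s_v(\omega_1)s_v(\omega_2)}{\bar s_v^{\,2}\,\Gamma}.
\]
Dividing by $\Gamma$ turns $Q$ into $p\otimes p$, under which $v$ has law $\beta^2$. Hence $\E_QX\le\sum_y\bar s_y=1$. Bounding the term indexed by $v$ by the sum over all $y$ with $\nu_y>0$ gives $\E_QY\le\sum_y\nu_y=1$. Since $v(\omega_1)v(\omega_2)\ge b(\omega_1)b(\omega_2)$,
\begin{equation}\label{eq:two}
\frac1{\Gamma z(\omega_1)z(\omega_2)}
\le\frac{s_v(\omega_1)s_v(\omega_2)}{\Gamma\beta_v^2\,b(\omega_1)b(\omega_2)}
=\frac{X^2YD_1D_2}{\nu_v},
\end{equation}
where $\beta_v^2$ in this display is the square of $\beta_v$.

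Take expected logarithms in \eqref{eq:one} with $\beta=\beta^1$ and in \eqref{eq:two} with $\beta=\beta^2$. By Jensen's inequality,
\[
\E_Q\ln\Gamma-\E\ln z_{\beta^1}\le H(\beta^1),\qquad
-\E_Q\ln\Gamma-2\,\E\ln z_{\beta^2}\le H(\nu).
\]
Adding these and using the concavity of the logarithm yields
\begin{equation}\label{eq:entropies}
\ln\eff(\Phi^{1,2},A)\ge-\tfrac13\bigl(H(\beta^1)+H(\nu)\bigr)\ge-\tfrac23\ln m .
\end{equation}
Appendix~\ref{app:constant} derives the additional factor $2^{2/3}-o(1)$.

\emph{Part 2.} Let $\Omega=\mathbb F_q^3$ with uniform $p$. Let $\cL$ consist of the empty set and all affine points, lines and planes. Let $\pi$ be a uniformly chosen partition into $q$ parallel planes. The members of $\cL$ that fit are the empty set, $q^3$ points, $q^3+q^2$ lines and $q$ planes. A given line fits with probability $(q+1)/(q^2+q+1)<q^{-1}$, and a given plane with probability $1/(q^2+q+1)<q^{-2}$. The score \eqref{eq:score1} of a set that fits is $|T|/q^2$, so every $T\in\cL$ has expected score at most $q^{-2}$. A chain has at most three nonempty members. Lemma~\ref{lem:decoy} gives both bounds.

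Finally, by the prime number theorem, the largest admissible $q$ is $(1+o(1))(m/2)^{1/3}$.
\end{proof}

\subsection{Menus of Any Size}

When menus may be arbitrarily large, the best guarantee is governed by the entropy of the environment.

\begin{thm}\label{thm:states}
In every environment with $n$ states:
\begin{enumerate}
\item $R_\cH(p,\infty)\ge\dfrac2{n+1}$, with equality if $p$ is uniform.
\item $\dfrac{2e^{-H(p)}}{1+\sum_\omega p_\omega^2}\le R_\cH(p,\infty)\le2e^{-H(p)}$, and $R_\cU(p,\infty)\le4e^{-H(p)}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Lower bounds.} Number the states, and take weights $w_i>0$ with $\sum_{i\le j}w_iw_j=1$. For each $i\le j$, give a share $w_iw_j$ of the agents the utility $y(i)y(j)$. Normalize the menu as in Section~\ref{sec:tools}, and let $z$ be the average offspring. Let $v$ be the choice of the agents indexed by $\{\omega_1,\omega_2\}$. Counting only agents whose pair contains $\omega_1$ gives $z(\omega_1)\ge\sum_{\omega_2}w_{\omega_1}w_{\omega_2}v(\omega_1)$. Therefore
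\[
\E_Q\frac{w_{\omega_1}w_{\omega_2}\,v(\omega_1)}{p_{\omega_2}\Gamma_2\,z(\omega_1)}\le1 .
\]
By symmetry, the optimality of $v$, and \eqref{eq:tilt},
\[
\E_Q\ln v(\omega_1)=\tfrac12\E_Q\ln\bigl(v(\omega_1)v(\omega_2)\bigr)\ge K\ge\E_Q\ln\Gamma_2 .
\]
Jensen's inequality now gives $\E\ln z\ge\sum_ip_i\ln(w_i^2/p_i)$. With $w_i$ proportional to $\sqrt{p_i}$, the efficiency is at least
\[
\frac{2}{1+(\sum_i\sqrt{p_i})^2}\ge\frac2{n+1}.
\]
With $w_i$ proportional to $p_i$, we obtain the lower bound in Part~2.

\emph{Upper bounds.} Apply Lemma~\ref{lem:decoy} with $\cL=2^\Omega$ and $\pi=\{S,S^c\}$, omitting an empty block. For uniform $p$, draw $|S|$ uniformly from $\{0,\dots,n\}$ and then draw $S$ uniformly among sets of that size. Under \eqref{eq:score1}, every set of size $k\ge1$ has expected score
\[
\frac2{n+1}\sum_{s=k}^n\frac ks\binom sk\Big/\binom nk
=\frac2{n+1}\sum_{s=k}^n\binom{s-1}{k-1}\Big/\binom nk=\frac2{n+1}.
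\]
For general $p$, assign states to $S$ by independent fair coins and use \eqref{eq:score2}. A set of size $k\ge1$ fits with probability $2^{1-k}$, and $k2^{1-k}\le1$. This gives the bound for $\cH$. In a chain, some member of size at least $k$ fits only if the smallest such member does. So the largest member that fits has expected size at most $\sum_{k\ge1}2^{1-k}=2$. This gives the bound for $\cU$.
\end{proof}

With equally likely states, an optimal population is thus the uniform distribution over the $n(n+1)/2$ utilities $y(i)y(j)$. The exact value requires homotheticity: Appendix~\ref{app:coarse} gives a monotone population that guarantees more than $2/3$ when $n=2$.

\section{Discussion}\label{sec:disc}

\paragraph{Forms of heterogeneity}
With one risky alternative, it is enough for agents to differ in a single risk attitude. Fact~\ref{fact:fosd} shows that with two, agents must care about where a risk comes from and not only about its distribution. Source-specific risk attitudes suffice for a constant guarantee when risks are independent. With correlation, the best rates are reached by agents who share a logarithmic utility and disagree about probabilities.

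\paragraph{Dominated choices}
No optimal mixture uses a dominated alternative. Yet by Theorems~\ref{thm:all} and~\ref{thm:mono}, forbidding dominated choices lowers the best guarantee by a factor of order $m^{1/3}$. By the minimax argument in Section~\ref{sec:model}, for large $m$ there are an environment and a distribution of menus in which the logit population outgrows every monotone population. Taste shocks prevent a narrow decoy with a tiny advantage from capturing all the agents it targets.

\paragraph{Remaining questions}
For independent risks, the best constant lies in $[e^{-\gamma},1)$, and we have not determined it. The leading constants of $R_\cU(m)$ and $R_\cM(m)$ are determined only within factors of two and three. We do not claim that the populations of Section~\ref{sec:cor} are exactly optimal on safe-versus-risky menus. The upper bounds use very large payoff ratios, so they do not describe performance under mild risks.

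\section{Conclusion}

Fixed preferences implement optimal bet-hedging exactly with one risky alternative, but not with two. When risks are independent, drawing a risk attitude for each source keeps the loss bounded however many alternatives there are. When risks are correlated, the loss must grow with the size of the menu and with the entropy of the environment. Agents who attend to at most two states attain the best possible rates.

\appendix

\section{The Constant in Theorem~\ref{thm:mono}}\label{app:constant}

We show that when efficiency is low, the laws $\beta^1$ and $\nu$ live on nearly disjoint parts of the menu. All implied constants are absolute.

We may assume that $\eff(\Phi^{1,2},A)\le2m^{-2/3}$, since otherwise there is nothing to prove. Apply \eqref{eq:one} and \eqref{eq:two} with $\beta=\beta^1+2\beta^2$. Then $z$ is three times the average offspring, so $\E\ln z\le\ln6-\frac23\ln m$. We have
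\begin{align*}
L_j&:=\ln\frac{\Gamma}{m\,z(\omega_j)}\le\ln D_j+\ln\frac1{m\beta^1_{u(\omega_j)}}\qquad(j=1,2),\\
L_3&:=\ln\frac1{m\Gamma z(\omega_1)z(\omega_2)}\le2\ln X+\ln Y+\ln D_1+\ln D_2+\ln\frac1{m\nu_v}.
\end{align*}
Each variable under a logarithm on the right has $Q$-mean at most $1$, so the positive part of its logarithm also has mean at most $1$. Hence $\E_QL_j^+=O(1)$ for $j=1,2,3$. Moreover, $\E_QL_1=\E_QL_2$ and
\[
\E_QL_1+\E_QL_3=-2\ln m-3\,\E\ln z\ge-3\ln6 .
\]
It follows that $\E_Q|L_j|=O(1)$ for each $j$. The bound on $L_3$ then gives $\E_Q|\ln X|=O(1)$.

Since $L_1+L_2-L_3=\ln(\Gamma^3/m)$ and $\bar s_v/\beta_v=X\Gamma$, we conclude that
\[
\E_Q\bigl|\ln(\bar s_v/\beta_v)-\tfrac13\ln m\bigr|=O(1).
\]
Let $B=\{y\in A:\bar s_y>m^{1/6}\beta_y\}$. Markov's inequality gives $\nu(B)=1-O(1/\ln m)$. On the other hand, $\beta^1(B)\le\sum_{y\in B}\beta_y\le m^{-1/6}$.

Toss a fair coin $\chi$, and draw $y$ from $\beta^1$ or from $\nu$ accordingly. Whether $y\in B$ reveals $\chi$ with error probability $o(1)$, so $H(\chi\mid y)=o(1)$ by Fano's inequality. Therefore
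\[
\tfrac12\bigl(H(\beta^1)+H(\nu)\bigr)=H(y)-\ln2+H(\chi\mid y)\le\ln(m/2)+o(1).
\]
Substituting this in \eqref{eq:entropies} completes the proof.\qed

\section{The Value $2/(n+1)$ Can Be Exceeded Without Homotheticity}\label{app:coarse}

Let there be two equally likely states. Give a share $1/6$ of the agents the utility $y(1)y(2)$. For each state $i$, let a share $5/12$ rank alternatives first by $\lfloor\log_{3/2}y(i)+\theta\rfloor$, then by the payoff in the other state, and then by $y(i)$. Here $\theta$ is uniform on $[0,1]$ across agents. All these preferences are monotone. We show that the guarantee is at least $0.68>2/3$.

Rescaling a state only shifts $\theta$ modulo one, so we may assume that $z_{\alpha^\star}\equiv1$. By \eqref{eq:foc}, the menu contains alternatives $(1+s,1-s)$ and $(1-t,1+t)$, possibly equal, with $s,t\in[0,1)$. By symmetry assume $s\le t$. Let $M_i$ be the largest payoff available in state $i$.

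An agent who looks first at state $1$ maximizes $y(2)$ subject to $y(1)\ge M_1(3/2)^{-U}$, where $U$ is uniform on $[0,1]$. On average she gets at least $\kappa M_1$ in state $1$, where $\kappa=1/(3\ln\frac32)\in(0.822,5/6)$. Let $\sigma_1$ be the probability that $(1+s,1-s)$ meets her constraint. Then $M_1\ge(1+s)(3/2)^{1-\sigma_1}$, and on average she gets at least $(1-s)\sigma_1$ in state $2$. Define $\sigma_2$ symmetrically. These two groups together contribute at least $\frac5{12}F_i$ offspring in state $i$, where
\[
F_1=\kappa M_1+(1-t)\sigma_2,\qquad F_2=\kappa M_2+(1-s)\sigma_1 .
\]
Put $W=(3/2)^{2-\sigma_1-\sigma_2}$. Using $M_1,M_2\ge1+s$ and $1/\kappa\ge1.2$, we get
\[
F_1F_2\ge\kappa^2(1+s)\bigl[(1+t)W+1.2(1-s)\sigma_1+1.2(1-t)\sigma_2\bigr].
\]
For fixed $\sigma_1,\sigma_2\in[0,1]$, the bracket is affine on the triangle $0\le s\le t\le1$. At the vertices:
\begin{itemize}
\item At $(0,0)$ it is at least $9/4$, since $W\ge\frac94-0.92(\sigma_1+\sigma_2)$.
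\item At $(0,1)$ it is at least $9/4$, since $W\ge1+0.4(1-\sigma_1)$.
\item At $(1,1)$ it is at least $2$.
\end{itemize}
So the bracket is at least $(9-s)/4$. The remaining agents choose an alternative with geometric mean at least $\sqrt{1-s^2}$. The geometric mean is superadditive, so the efficiency is at least
\[
\frac{5\kappa}{24}\sqrt{(1+s)(9-s)}+\frac16\sqrt{1-s^2}.
\]
This function is concave on $[0,1]$ and exceeds $0.68$ at both endpoints.\qed

\end{document}
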